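\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage{algorithm,algorithmic}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\va}{\boldsymbol{a}}
\newcommand{\vb}{\boldsymbol{b}}
\newcommand{\vx}{\boldsymbol{x}}
\newcommand{\vy}{\boldsymbol{y}}
\newcommand{\mD}{\boldsymbol{D}}
\newcommand{\mF}{\boldsymbol{F}}
\newcommand{\mI}{\boldsymbol{I}}
\newcommand{\mPsi}{\boldsymbol{\Psi}}
\newcommand{\mPhi}{\boldsymbol{\Phi}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bigO}{\mathcal{O}}

\begin{document}

\title{On Sparse Representation in Fourier and Canonical Bases
via Euclid's Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A signal of length $N$ may have several representations as a sum of $K_p$
Fourier atoms and $K_q$ spikes. Dragotti and Lu proved that all those with
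$K_pK_q<N/2$ can be found in $\bigO(N^3)$ operations. Their proof applies
Prony's method at every sparsity level and on every window, first to the
signal and then to a dual signal.

We give a short, self-contained proof of the same theorem. It runs Euclid's
algorithm once on each cyclic shift of the signal, and its correctness comes
down to counting the roots of one polynomial. No linear system, rank argument
or dual signal is needed. If duality is added, the complexity drops to
$\bigO(N^{5/2})$.
\end{abstract}

\section{Introduction}

Suppose that a signal $\vy\in\C^N$ is to be written as a sum of a few complex
sinusoids and a few spikes. Let $\mF$ be the Fourier matrix, with entries
$e^{j2\pi mn/N}/\sqrt N$ for $0\le m,n<N$, and let $\mD=[\mF,\mI]$. The
synthesis model is
\[
\vy=\mD\vx=\mF\va+\vb,\qquad \vx=[\va^T,\vb^T]^T .
\]
We write $K_p=\|\va\|_0$ for the number of Fourier atoms, $K_q=\|\vb\|_0$ for
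the number of spikes, and $K=K_p+K_q$.

Donoho and Huo~\cite{DH} showed that a representation with $K<\sqrt N$ is the
unique sparsest one, and that Basis Pursuit finds it when $K<\sqrt N/2$. Elad
and Bruckstein~\cite{EB} raised the second threshold to $(\sqrt2-0.5)\sqrt N$.
Dragotti and Lu~\cite[Prop.~2]{DL} then went beyond both. Their algorithm,
ProSparse, takes an arbitrary $\vy$ and finds in $\bigO(N^3)$ operations every
$\vx$ such that
\begin{equation}\label{eq:goal}
\vy=\mD\vx\quad\text{and}\quad K_pK_q<N/2 .
\end{equation}

The proof in~\cite{DL}, summarized again in~\cite{LOD}, starts from a window
of $2K_p$ samples that contains no spike. Prony's method is applied to this
window. That requires a rank theorem for Toeplitz matrices, a singular value
decomposition, the roots of the resulting polynomial, and a Vandermonde
system. The procedure is repeated for every guess of $K_p$ and of the window.
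To stay within $\bigO(N^3)$ it is restricted to $K_p\le K_q$, and the other
solutions are obtained from a dual signal.

A closely related method was developed for sparse interpolation with errors by
Comer, Kaltofen and Pernet~\cite{CKP}, with the Berlekamp--Massey algorithm in
place of the singular value decomposition. It takes a bound $T$ on $K_p$ as
input, and its sliding-window form costs $\bigO(N^2T)$ for each
$T$~\cite[Remark~1]{KP}. More elaborate decoders that tolerate more errors are
given in~\cite{KP,KY}.

The contribution of this paper is a simpler proof of the theorem of Dragotti
and Lu. We solve for the spikes first, instead of the sinusoids. Regard $\vy$
and $\vb$ as polynomials. They agree at all but $K_p$ of the $N$th roots of
unity, and after a suitable cyclic shift the second has degree below $N-2K_p$.
A count of roots then shows that it is the ratio of two polynomials produced
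by Euclid's algorithm. A single run of that algorithm covers all values of
$K_p$. Moreover, computing the ratio takes $K_q$ steps of long division by a
polynomial of degree at most $K_p$, so the hypothesis $K_pK_q<N/2$ itself
bounds the cost by $\bigO(N)$. This is why large $K_p$ needs no separate
treatment.

The tools are classical. Spike-free windows are used in~\cite{DL,CKP}, and
gaps of this kind already underlie the uncertainty principle of Donoho and
Stark~\cite{DS}. We count them as in~\cite[Remark~1]{KP}. For one fixed shift
and one fixed $K_p$, Euclid's algorithm followed by a division is the
Reed--Solomon decoder of Shiozaki~\cite{Shiozaki} and Gao~\cite{Gao}, and the
root count is the one familiar from Welch--Berlekamp decoding~\cite{WB}.
Euclidean decoding goes back to~\cite{SKHN} and was applied to sparse
representation in Vandermonde frames in~\cite{AT}. Testing every stage of
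Euclid's algorithm (as in~\cite{Wiener}) and stopping a division when the
quotient has too many terms (as in~\cite{NS}) are also known devices. What we
believe to be new is their combination, which solves~\eqref{eq:goal} for all
$(K_p,K_q)$ at once. None of these works is needed to check the proofs below.

Section~\ref{sec:euclid} recalls Euclid's algorithm and
Section~\ref{sec:main} proves the theorem. Section~\ref{sec:general}, which is
independent of the others, shortens the proof of the extension to other bases
given in~\cite{DL}. As in~\cite{DL}, arithmetic is exact: an operation on
complex numbers or a test for zero has unit cost, and the entries of $\mF$ are
given. We set $\deg 0=-\infty$ and write
\[
U=\{u_0,\dots,u_{N-1}\},\qquad u_m=e^{-j2\pi m/N},
\]
for the set of roots of $z^N-1$.

\section{Overview of Euclid's Algorithm}\label{sec:euclid}

Let $W$ be a polynomial of degree less than $N$. Start from
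\[
(R_{-1},V_{-1})=(z^N-1,\,0),\qquad (R_0,V_0)=(W,\,1).
\]
For $i=0,1,\dots$, as long as $R_i\ne0$, let $G_i$ be the quotient in the
division of $R_{i-1}$ by $R_i$, and put
\begin{equation}\label{eq:euclid}
R_{i+1}=R_{i-1}-G_iR_i,\qquad V_{i+1}=V_{i-1}-G_iV_i .
\end{equation}
The degrees of the $R_i$ strictly decrease, so the process ends with $R_s=0$
for some $s\le N$. We call $(R_i,V_i)$, $0\le i\le s$, the \emph{Euclidean
pairs} of $W$. Their standard properties are as follows.

\begin{lemma}\label{lem:euclid}
For $0\le i\le s$,
\begin{equation}\label{eq:inv}
R_i=V_iW\ \text{ on } U,\qquad\text{and}\qquad \deg V_i=N-\deg R_{i-1}.
\end{equation}
All the pairs, together with the values of each $V_i$ on $U$, can be computed
in $\bigO(N^2)$ operations.
\end{lemma}

\begin{IEEEproof}
The first identity holds for $i=-1,0$ and is preserved by~\eqref{eq:euclid}.
The second holds for $i=0$. Since $\deg G_i=\deg R_{i-1}-\deg R_i\ge1$,
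induction shows that the degrees of the $V_i$ increase, with
$\deg V_{i+1}=\deg V_i+\deg G_i=N-\deg R_i$. Step $i$ costs
$\bigO(N\deg G_i)$, which includes evaluating $G_i$ on $U$ and obtaining the
values of $V_{i+1}$ from~\eqref{eq:euclid}. Finally,
$\sum_i\deg G_i=\deg V_s\le N$.
\end{IEEEproof}

\section{Finding the Sparse Representations by Polynomial Division}
\label{sec:main}

\subsection{The Algorithm and Its Analysis}

Put $Y(z)=\sum_n y_nz^n$ and $B(z)=\sum_n b_nz^n$. As $\mF$ is unitary,
$\vy=\mF\va+\vb$ is equivalent to $\va=\mF^*(\vy-\vb)$, that is, to
\begin{equation}\label{eq:a}
a_m=\frac{Y(u_m)-B(u_m)}{\sqrt N},\qquad 0\le m<N .
\end{equation}
A representation is therefore determined by $B$. This polynomial has $K_q$
terms, and it agrees with $Y$ at exactly $N-K_p$ points of $U$.

For a polynomial $W$ of degree less than $N$, let $W^{(\ell)}$ be its cyclic
shift, in which the coefficient of $z^n$ is moved to $z^{(n+\ell)\bmod N}$.
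Then $W^{(\ell)}(u)=u^\ell W(u)$ for $u\in U$. Shifting two polynomials by the
same amount thus preserves the points of $U$ at which they agree.

\begin{algorithm}[t]
\caption{Sparse representation by polynomial division}\label{alg:main}
\begin{algorithmic}
\REQUIRE A signal $\vy\in\C^N$.
\ENSURE All $\vx$ satisfying~\eqref{eq:goal}.
\FOR{$\ell=0,\dots,N-1$ and each Euclidean pair $(R,V)$ of $Y^{(\ell)}$}
  \STATE Divide $R$ by $V$ by long division. Abandon the pair as soon as the
  number $t$ of nonzero terms in the quotient satisfies $t\deg V\ge N/2$.
  \IF{the division ends with zero remainder}
    \STATE Set $B=(R/V)^{(-\ell)}$.
    \STATE Compute $a_m$ by~\eqref{eq:a} where $V(u_m)=0$, and set $a_m=0$
    elsewhere.
    \STATE Output $\vx=[\va^T,\vb^T]^T$.
  \ENDIF
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{proposition}[Dragotti and Lu]\label{prop:main}
For every $\vy\in\C^N$, the set of all $\vx$ with $\vy=[\mF,\mI]\,\vx$ and
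$K_pK_q<N/2$ can be computed in $\bigO(N^3)$ operations in the worst case.
\end{proposition}

\begin{IEEEproof}
We show that Algorithm~\ref{alg:main} does this.

\emph{Every solution is output.} Let $\vx$ satisfy~\eqref{eq:goal}. A given
spike is moved to a position $\ge N-2K_p$ by at most $2K_p$ of the $N$ shifts.
Since $2K_pK_q<N$, some shift $\ell$ moves no spike there, and so
\begin{equation}\label{eq:shift}
\deg B^{(\ell)}<N-2K_p .
\end{equation}
Let $(R,V)$ be the first Euclidean pair of $Y^{(\ell)}$ with $\deg R<N-K_p$.
It exists because the last remainder is zero. The preceding remainder has
degree at least $N-K_p$, so $\deg V\le K_p$ by~\eqref{eq:inv}. Hence
\[
\deg\big(R-VB^{(\ell)}\big)<N-K_p .
\]
On $U$ this polynomial equals $V\cdot(Y^{(\ell)}-B^{(\ell)})$, so it has at
least $N-K_p$ roots. It is therefore zero, and $R/V=B^{(\ell)}$. The division
is not abandoned, because $K_q\deg V\le K_pK_q<N/2$. Thus the algorithm
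obtains $B$, and the next paragraph shows that it attaches the correct $\va$.

\emph{Every output is a solution.} If $R=VB^{(\ell)}$, then $V\cdot(Y-B)=0$ on
$U$ by~\eqref{eq:inv}. So $Y(u_m)=B(u_m)$ wherever $V(u_m)\ne0$, and the
output satisfies~\eqref{eq:a} for all $m$. It has $K_p\le\deg V$, and
$K_q\deg V<N/2$ because the division was not abandoned.

\emph{Complexity.} The values of $Y$ on $U$ are computed once, in
$\bigO(N^2)$ operations. By Lemma~\ref{lem:euclid}, each of the $N$ shifts
yields at most $N+1$ pairs at a cost of $\bigO(N^2)$. It remains to see that a
pair is processed in $\bigO(N)$ operations. Let $d=\deg V\le N$. Long division
scans the coefficients once, from the top, and spends $\bigO(d+1)$ operations
on each of the $t\le N$ nonzero terms that it produces. The stopping rule gives
$td<N/2+d$, so this costs $\bigO(N)$. If the division succeeds, the zeros of
$V$ in $U$ are read from its stored values. There are at most $d$ of them, and
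the powers $u_m^n=u_{mn\bmod N}$ are known, so evaluating the $t$ terms of $B$
at these zeros costs $\bigO(td)=\bigO(N)$.
\end{IEEEproof}

\begin{remark}
The proof includes the cases $K_p=0$ and $K_q=0$, which come from the first
and the last Euclidean pair. A solution may be output at several shifts. To
list it only once, keep it only at the least $\ell$
satisfying~\eqref{eq:shift}, which one pass over the gaps between its spikes
determines. Within one shift there are no repetitions, since
$\deg R_i-\deg V_i$ strictly decreases.
\end{remark}

The statement on total sparsity in~\cite{DL} follows as it does there. If
$K<\sqrt{2N}$, then $K_pK_q\le K^2/4<N/2$, so all such representations are in
the list. In particular, the list contains the unique sparsest representation
whenever that has $K<\sqrt N$.

The duality used in~\cite{DL} played no part above. It can now be used to
lower the exponent.

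\begin{corollary}\label{cor:fast}
All solutions of~\eqref{eq:goal} can be found in $\bigO(N^{5/2})$ operations.
\end{corollary}

\begin{IEEEproof}
Compute and process only the pairs with $\deg V\le\sqrt N$.
By~\eqref{eq:inv}, this condition can be tested before the pair is computed.
For each shift there are at most $\sqrt N+1$ such pairs, and the degrees of
the $G_i$ used add up to at most $\sqrt N$. A shift now costs
$\bigO(N^{3/2})$. Every solution with $K_p\le\sqrt N$ is still found, since
the pair that produced it had $\deg V\le K_p$.

Any other solution has $K_q<\sqrt N$. In the equation
$\mF^*\vy=\mF^*\vb+\va$ the roles of $\va$ and $\vb$ are exchanged. A second
run on $\mF^*\vy$, with $u_m^{-1}$ in place of $u_m$, therefore finds the
remaining solutions.
\end{IEEEproof}

\subsection{Numerical Examples}

\begin{example}[Two equally sparse solutions]
Let $N=4$ and $\vy=[1,1,1,-1]^T$. For $\ell=0$ we get
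$(R_1,V_1)=(2z^2+2z,\;z+1)$, so $B=2z$. For $\ell=1$ we get
$(R_1,V_1)=(2z-2,\;1-z)$, so $B^{(1)}=-2$ and $B=-2z^3$. These give
\[
\vy=[1,-1,1,-1]^T+[0,2,0,0]^T=[1,1,1,1]^T+[0,0,0,-2]^T,
\]
each with $K_p=K_q=1$.
\end{example}

\begin{example}[More Fourier atoms than spikes]
Let $N=6$ and $\vy=[1,1,1,0,1,0]^T$. For $\ell=0$ we get
$(R_1,V_1)=(z-z^3,\;1-z^2)$, so $B=z$. What is left, $[1,0,1,0,1,0]^T$,
consists of the two Fourier atoms indexed by the zeros $\pm1$ of $V_1$. Here
$K_p>K_q$, a case for which ProSparse passes to the dual signal.
\end{example}

\section{Generalizations to Other Pairs of Bases}\label{sec:general}

Dragotti and Lu also treat pairs of bases for which a local reconstruction
procedure is assumed to be available~\cite[Prop.~3]{DL}. Here we keep their
algorithm. The count that gave~\eqref{eq:shift} replaces their analysis of the
gaps between atoms.

A \emph{window} is a run of consecutive indices. Put $\tau=0$ if windows may
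wrap around modulo $N$, and $\tau=1$ otherwise.

\begin{proposition}[Dragotti and Lu]
Let $\mPsi$ and $\mPhi$ be invertible $N\times N$ matrices. Suppose that each
column of $\mPhi$ is supported in a window of length $L$. Suppose also that a
polynomial-time procedure recovers every $k$-sparse $\va$ from the entries of
$\mPsi\va$ in any window of length $S(k)$. Then all representations
$\vy=\mPsi\va+\mPhi\vb$ with
\begin{equation}\label{eq:general}
\big(S(K_p)+L-1\big)(K_q+\tau)<N+\tau L
\end{equation}
can be found in polynomial time.
\end{proposition}

\begin{IEEEproof}
With $S=S(K_p)$, condition~\eqref{eq:general} reads
$(S+L-1)K_q<N-\tau(S-1)$. The right side is the number of windows of length
$S$, and each column of $\mPhi$ meets at most $S+L-1$ of them. So
$\vy=\mPsi\va$ on some window. Run the procedure, cut off at its time bound,
for every $1\le k\le N$ and every window of length $S(k)$. For each result
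$\va$, and for $\va=\boldsymbol{0}$, set $\vb=\mPhi^{-1}(\vy-\mPsi\va)$ and
keep the pair if it satisfies~\eqref{eq:general}.
\end{IEEEproof}

\section{Conclusions}

In every representation with $K_pK_q<N/2$, the spikes form, up to a cyclic
shift, the ratio of a Euclidean pair of the shifted signal. The hypothesis is
used twice: it provides the shift, and it makes the division cheap. This
proves the theorem of Dragotti and Lu at full strength by polynomial
arithmetic alone, and with duality it gives the bound $\bigO(N^{5/2})$. Like
the original theorem, these statements concern exact arithmetic, and we make
no claim about stability under noise.

\end{document}
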